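\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\arccot}{\operatorname{arccot}}

\begin{document}

\title[Line bundles and the dHYM equation in arbitrary dimension]{Stability for line bundles and the deformed Hermitian-Yang-Mills equation in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

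\begin{abstract}
Let $X$ be a smooth complex projective variety of any dimension and $H$ a very ample divisor. We find a number $t_0$, depending only on $X$ and $H$, with the following property. If $\omega=tH$ with $t>t_0$ and $B$ is any real divisor class, then every twisted ample line bundle is stable for the Bridgeland stability condition $\sigma_{\omega,B}$ with central charge $-\int e^{-B-i\omega}\ch$. Twisted ampleness is equivalent to the solvability of the supercritical deformed Hermitian-Yang-Mills equation, and the implication was previously known on surfaces. We also show that it can fail for small $\omega$ on the blowup of $\PP^3$ at a point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the theorem of Donaldson and Uhlenbeck-Yau \cite{Don,UY}, the holomorphic bundles that carry Hermitian-Yang-Mills metrics are the slope polystable ones. Mirror symmetry suggests a counterpart involving the deformed Hermitian-Yang-Mills (dHYM) equation and Bridgeland stability, and Collins and Yau asked how these two notions are related for line bundles \cite{CY,CS}. Stability does not imply solvability, even on the blowup of $\PP^2$ at a point \cite{CS}. This leaves the other direction.

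\begin{que}\label{que:intro}
Is a line bundle that solves the dHYM equation Bridgeland stable?
\end{que}

Let $X$ be a smooth complex projective variety of dimension $n$, and let $\omega,B\in\NS(X)_\RR$ with $\omega$ ample. For $E\in D^b(X)$, a line bundle $L$ and a subvariety $V\subseteq X$, put
\[
Z_{\omega,B}(E)=-\int_Xe^{-B-i\omega}\ch(E),\qquad Z_V(L)=-\int_Ve^{-B-i\omega}\ch(L).
\]
We call $L$ \emph{twisted ample} with respect to $(\omega,B)$ if
\begin{equation}\label{eq:ta}
\Im Z_X(L)>0\quad\text{and}\quad \Im\left(\frac{Z_V(L)}{Z_X(L)}\right)>0\quad\text{whenever }0<\dim V<n.
\end{equation}
This condition is due to Collins-Jacob-Yau \cite{CJY}. It is equivalent to the solvability of the dHYM equation with supercritical phase; see Section \ref{sec:question}.

For surfaces, Question \ref{que:intro} has been settled in stages. Collins and Shi \cite{CS} treated the blowup of $\PP^2$, using work of Arcara and Miles \cite{AM}. Collins, Lo, Shi and Yau \cite[Theorem 1.3]{CLSY} showed that twisted ampleness implies $\sigma_{\omega,0}$-stability on a Weierstra{\ss} elliptic K3 surface, provided that $L$ has fiber degree one and that $c_1(L)$ and $\omega$ lie in the span of the section and the fiber. Stoppa \cite{Sto} and Fan \cite{Fan} related the problem to a conjecture of Arcara and Miles. M\"akel\"a proved a form of that conjecture, and with it the implication on every smooth projective surface \cite[Corollary 1.5]{Mak}.

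It is also asked in \cite[Section 3]{CLSY} whether the implication survives in higher dimensions. Our first main result says that it does, in all dimensions, once $\omega$ passes a threshold that does not involve $L$ or $B$. Below, $d$ is the usual distance between slicings.

\begin{thm}\label{thm:main}
Let $X$ be a smooth complex projective variety and $H$ a very ample divisor. There is a number $t_0=t_0(X,H)$ such that the following hold for every $\omega=tH$ with $t>t_0$ and every $B\in\NS(X)_\RR$.
\begin{itemize}
\item[(i)] There is exactly one numerical stability condition $\sigma_{\omega,B}$ with central charge $Z_{\omega,B}$ for which all skyscraper sheaves are stable of phase $1$ and $d(\sigma_{\omega,B},\sigma_{\omega,B}\otimes\OO_X(H))<1$.
\item[(ii)] For every line bundle $L$ on $X$,
\[
L\text{ is twisted ample with respect to }(\omega,B)\ \Longrightarrow\ L\text{ is }\sigma_{\omega,B}\text{-stable}.
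\]
\end{itemize}
\end{thm}

The content of the theorem is part (ii). No power of $L$ is taken, and a single stability condition works for all line bundles, however large $c_1(L)$ is and however close \eqref{eq:ta} is to failing. For $n=2$, the condition $\sigma_{\omega,B}$ is the one used in \cite{CLSY,Mak}, by \cite[Lemma 6.20]{MS}.

Part (i) serves to fix the stability condition, and we make no claim of priority for it. It comes from deforming the stability conditions of Li \cite{Li}; see \cite{Cheng,LLPZ,OAI} for related existence results. We include a proof because we need the estimate that it provides.

Our second main result shows that, unlike on surfaces, some lower bound on $\omega$ is needed.

\begin{thm}\label{thm:small}
Let $X$ be the blowup of $\PP^3$ at a point. There are $\omega,B\in\NS(X)_{\mathbb Q}$ with $\omega$ ample, a numerical stability condition $\sigma$ with central charge $Z_{\omega,B}$ for which all skyscraper sheaves are stable of phase $1$, and a line bundle that is twisted ample with respect to $(\omega,B)$ but not $\sigma$-semistable.
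\end{thm}

We do not treat solutions of the dHYM equation outside the supercritical range, or classes $\omega$ on irrational rays. The number $t_0$ is not made explicit.

The proof of Theorem \ref{thm:main}(ii) has three ingredients. The first converts twisted ampleness into ordinary ampleness. After a finite cover, $X$ lies in a power $P$ of an elliptic curve. The inequalities \eqref{eq:ta} are governed by the class $\sin(\theta-tH)$ for a certain angle $\theta$, and we factor this class, up to a harmless term, as a product of linear factors $1+c_jH$. Each factor is realized by a multisection of $P\times\PP^1\to P$. From a solution of the dHYM equation we construct a positive form on the fiber product of these multisections. The linear algebra here is a rank one update of a characteristic polynomial, as in the work of Marcus, Spielman and Srivastava \cite{MSS}.

The second ingredient turns this ampleness into a lower bound for Harder-Narasimhan phases at large scale, by removing the factors $1+c_jH$ one at a time. It uses deformations with fixed imaginary part, in the spirit of Li's real reduction \cite{Li2}, and a quadratic form of the kind introduced by Liu \cite{Liu}.

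The third ingredient brings us back to the given $\omega$. Ampleness survives reduction modulo $p$, so the bound at large scale holds in characteristic $p$. There, Frobenius pullback carries a destabilizing triangle for $L$ to arbitrarily large scale. It preserves central charges to leading order, and it moves phases by an amount that is bounded independently of $L$. Frobenius methods have been combined with Li's stability conditions before, by Li, Liu, Perry and Zhao \cite{LLPZ} in their work on Bogomolov-Gieseker type inequalities.

\subsection*{Outline of the article}
Section \ref{sec:prelim} collects the results on stability conditions that we quote. Section \ref{sec:question} recalls the link between \eqref{eq:ta} and the dHYM equation. In Section \ref{sec:unique} we prove a uniqueness statement for hearts and construct $\sigma_{\omega,B}$. Sections \ref{sec:ample} and \ref{sec:criterion} contain the first two ingredients above. Theorem \ref{thm:main} is proved in Section \ref{sec:large} and Theorem \ref{thm:small} in Section \ref{sec:small}.

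\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Varieties are defined over an algebraically closed field and functors are derived. The function $\arccot$ takes values in $(0,\pi)$. We refer to \cite{Laz} for Castelnuovo-Mumford regularity, Fujita's vanishing theorem, and the Nakai-Moishezon criterion for real classes.

\subsection{Bridgeland stability conditions}
Every stability condition $\sigma=(Z,\Pc)$ is assumed to have the support property with respect to a lattice through which $Z$ factors. We call it \emph{numerical} if this lattice is the whole numerical Grothendieck group. We write $\phi^\pm(E)$ for the extreme Harder-Narasimhan (HN) phases of $E$ and $m(E)$ for its mass. The mass is additive on direct sums and subadditive on exact triangles \cite{Ike}. We put
\[
d(\sigma,\tau)=\sup_{E\ne0}\max_\pm|\phi^\pm_\sigma(E)-\phi^\pm_\tau(E)|,
\]
and we abbreviate $\sigma\otimes\OO(H)$ to $\sigma\otimes H$. The deformation theorem will be used in two forms.

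\begin{itemize}
\item[(D1)] Let $0<\epsilon<1/8$, and let $W$ be a charge on the same lattice with $|W(E)-Z(E)|<\sin(\pi\epsilon)|Z(E)|$ for all $\sigma$-semistable $E$. Then $W$ is the central charge of a stability condition $\tau$ with $d(\sigma,\tau)\le\epsilon$. Two stability conditions with the same central charge and distance less than $1$ coincide. See \cite[Theorem 7.1, Lemma 6.4]{Bri} and \cite[Section 4]{BriK3}. Summing over HN factors gives $m_\sigma(E)\le3|W(E)|$ for $\tau$-semistable $E$, so support constants grow by a bounded factor.
\item[(D2)] Let $\mathcal Q$ be a quadratic form that is nonnegative on $\sigma$-semistable objects. Let $Z_s$ be a path of charges starting at $Z$ such that $\mathcal Q$ is negative definite on each $\ker Z_s$. Then the path lifts to a continuous path of stability conditions starting at $\sigma$, and $\mathcal Q$ is nonnegative on their semistable objects \cite[Theorem 1.2]{Bay}.
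\end{itemize}

\subsection{Resolutions by line bundles}
Resolutions as in part (i) below appear in \cite{Ara}.

\begin{lem}\label{lem:res}
Let $Y$ be smooth and projective of dimension $n$, and $H$ ample and globally generated. Choose $\rho\ge1$ such that $\OO_Y$ is $\rho$-regular. A coherent sheaf $V$ is a direct summand, in $D^b(Y)$, of a complex $V_n\to\dots\to V_0$ in degrees $-n,\dots,0$, which can be chosen as follows.
\begin{itemize}
\item[(i)] If $V$ is $a$-regular, then $V_i$ is a direct sum of copies of $\OO(-(a+i\rho)H)$.
\item[(ii)] If $V$ is locally free, then the $V_i$ are direct sums of line bundles $\OO(jH)$, of total rank $\rk V+n+2n^2$.
\end{itemize}
\end{lem}

\begin{proof}
If $V$ is $a$-regular, then $H^0(V(aH))\otimes\OO(-aH)\to V$ is surjective with $(a+\rho)$-regular kernel. If $V$ is locally free, a twist of it is generated by $\rk V+n$ sections, and the kernel is locally free of rank $n$. Iterate either construction. The resulting complex has cohomology $V$ in degree $0$ and some sheaf $V'$ in degree $-n$. It splits because $\mathrm{Ext}^{n+1}(V,V')=0$.
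\end{proof}

\subsection{Powers of an elliptic curve}\label{ss:P}
Let $J$ be an elliptic curve in characteristic different from $2$, and let $P=J^M$. Let $f\colon P\to\PP^M$ be the quotient by $\{\pm1\}^M\rtimes S_M$. We also write $H$ for the pullback of the hyperplane class to $P$. Thus $H=H_1+\dots+H_M$, where $H_i$ is the pullback of $2[0]$ from the $i$-th factor. Let $\Lambda$ be the lattice defined by the numbers $H_{i_1}\cdots H_{i_s}\ch_{M-s}$.

The next theorem goes back to \cite{Liu,Li} over $\CC$. For arbitrary fields and for families, see \cite[Theorem 4.1, Proposition 4.5, Sections 5--6, Theorem 1.1 and \S1.6]{LLL}.

\begin{thm}\label{thm:Li}
\begin{itemize}
\item[(i)] For every stability condition on $P$ with lattice $\Lambda$, the skyscraper sheaves are stable of a common phase. This phase and the central charge determine the stability condition.
\item[(ii)] There is a continuous family $\sigma^{t,b}$, $(t,b)\in\RR_{>0}\times\RR$, of such stability conditions, with central charge $Z_{tH,bH}$ and skyscraper sheaves of phase $1$.
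\item[(iii)] Let $\iota\colon X\hookrightarrow\PP^M$ be a closed subvariety, and let $t$ exceed a bound that depends on its Hilbert polynomial. Then there is a stability condition $\widetilde\sigma_t$ on $X$ for which $E$ is semistable of phase $\phi$ if and only if $f^*\iota_*E$ is $\sigma^{t,0}$-semistable of phase $\phi$.
\item[(iv)] The conditions $\widetilde\sigma_t$ do not depend on $J$ and are compatible with field extensions. On a flat family of subvarieties of $\PP^M$ they form a stability condition over the base.
\end{itemize}
\end{thm}

We use (iv) only through the openness of stability, in the following way. Given finitely many objects on a complex variety $X$, we can spread them out over a finitely generated ring, together with their HN and Jordan-H\"older filtrations. After a localization, their phases $\phi^\pm_{\widetilde\sigma_t}$ are the same on all geometric fibers.

Write $\sigma_t=\sigma^{t,0}$, let $\phi_t^\pm$ denote its phases, and put
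\[
\|E\|_t^2=\sum_{j=0}^M\bigl(t^jH^j\ch_{M-j}(E)\bigr)^2 .
\]
The following consequences are obtained as in \cite[Section 5]{Li}.

\begin{lem}\label{lem:P}
\begin{itemize}
\item[(i)] Let $u\colon P\to P$ be an isogeny with $u^*H_i\equiv qH_i$ for all $i$. Then $\phi^\pm_{\sigma^{qt,qb}}(E)=\phi^\pm_{\sigma^{t,b}}(u_*E)$.
\item[(ii)] There is a constant $K$ such that $\|E\|_t\le K|Z_{tH,0}(E)|$ for all $t\ge1$ and all $\sigma_t$-semistable $E$. Moreover $d(\sigma_t,\sigma_t\otimes H)\to0$ as $t\to\infty$.
\item[(iii)] $\OO_P(mH)$ is $\sigma_t$-stable of phase $1-\frac M\pi\arccot(m/t)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The bundle $u_*\OO_P$ is translation invariant, so it is an iterated extension of line bundles in $\mathrm{Pic}^0(P)$ \cite{Muk}. These preserve $\sigma^{t,b}$ by \cite[Theorem 3.5.1]{Pol}. By \cite[Corollary 2.2.2]{Pol}, the functor $u_*$ therefore induces a stability condition on the source. Its central charge is $Z_{qtH,qbH}$, so it equals $\sigma^{qt,qb}$ by Theorem \ref{thm:Li}(i).

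(ii) Theorem \ref{thm:Li}(i) gives $\sigma_t\otimes H=\sigma^{t,1}$. Apply (i) to multiplication by $2^k$, where $t/4^k\in[1,4]$. Both claims follow from the continuity of the family on $[1,4]\times[0,1]$.

(iii) The Fourier-Mukai transform preserves $\Lambda$ and takes $\OO_P$ to a shifted skyscraper sheaf. Hence $\OO_P$ is stable for every $\sigma^{t,b}$. By continuity its phase is $1-\frac M\pi\arccot(-b/t)+2k$ for a fixed integer $k$. The nonzero maps $\OO_P\to\OO_x$ and $\OO_x\to\OO_P[M]$ force the phase to lie in $[1-M,1]$ for all $b$, so $k=0$. Now take $b=-m$ and tensor with $\OO_P(mH)$.
\end{proof}

\section{Statement of the question}\label{sec:question}

Let $\omega$ be a K\"ahler form and $\alpha$ a real $(1,1)$-form on $X$. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $\alpha$ with respect to $\omega$, the \emph{angle} of $\alpha$ is the function
\[
\Theta_\omega(\alpha)=\sum_k\arccot\lambda_k .
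\]
It is a lift of the argument of $(\alpha+i\omega)^n/\omega^n$. The dHYM equation asks for a form of constant angle $\theta$ in a given class, and it is called \emph{supercritical} when $0<\theta<\pi$. For a line bundle $L$ we use the class $c_1(L)-B$, so that $Z_X(L)\in\RR_{>0}e^{i(\pi-\theta)}$.

The following criterion was conjectured in \cite{CJY}. It was proved by Chu, Lee and Takahashi \cite[Corollary 1.5]{CLT}, building on work of Chen \cite{Chen}; see also \cite{Bal}.

\begin{thm}\label{thm:CLT}
Let $X$ be a smooth complex projective variety, and suppose that $Z_X(L)\in\RR_{>0}e^{i(\pi-\theta)}$ with $0<\theta<\pi$. Fix any K\"ahler form in the class $\omega$. Then $c_1(L)-B$ contains a smooth form of constant angle $\theta$ if and only if $L$ is twisted ample.
\end{thm}

\begin{lem}\label{lem:open}
Twisted ampleness of $L$ is an open condition on $(\omega,B)$. It is preserved by pullback under finite surjective morphisms.
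\end{lem}

\begin{proof}
The second claim is the projection formula. For the first, take a form $\alpha$ of constant angle $\theta$. By the interlacing of eigenvalues, there is $\delta>0$ such that the restriction of $\alpha$ to any proper subspace of a tangent space has angle less than $\theta-2\delta$. We may assume that $\theta+\delta<\pi$.

After a small perturbation of $\alpha$ and $\omega$, the restricted angles are less than $\theta-\delta$ and the full angle lies in $(\theta-\delta,\theta+\delta)$. The argument $\theta'$ of $\int_X(\alpha+i\omega)^n$ then lies in this interval too. For a proper subvariety $V$, the number $\Im(Z_V/Z_X)$ is a positive multiple of
\[
\int_V\sin\bigl(\theta'-\Theta_\omega(\alpha|_V)\bigr)\,\bigl|(\alpha+i\omega)^{\dim V}\bigr|>0. \qedhere
\]
\end{proof}

In the supercritical range, Question \ref{que:intro} thus takes the following algebraic form.

\begin{que}[{cf.\ \cite[Section 3]{CLSY}}]
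Let $\sigma$ be a stability condition with central charge $Z_{\omega,B}$ for which the skyscraper sheaves are stable of phase $1$. Is every line bundle satisfying \eqref{eq:ta} $\sigma$-stable?
\end{que}

\section{Uniqueness and existence of stability conditions}\label{sec:unique}

In the first two results of this section, $X$ is a smooth projective variety in any characteristic, and $H$ is ample and globally generated. We call $\sigma$ \emph{admissible} if $d(\sigma,\sigma\otimes H)<1$. This is a variant of the restriction property of \cite{Li}.

For a subspace $W\subseteq H^0(\OO_X(H))$, let $\Cc_W$ be the class of objects $E$ such that $s\colon E\to E(H)$ vanishes in $D^b(X)$ for all $s\in W$. If $W$ has codimension at most one, then these objects have finite support.

\begin{lem}\label{lem:adm}
Let $\sigma$ be admissible.
\begin{itemize}
\item[(i)] For all $E\neq 0$ we have $\phi^-(E(H))\ge\phi^-(E)$ and $\phi^+(E(-H))\le\phi^+(E)$.
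\item[(ii)] If $A\to E\to Q$ is an exact triangle with $\phi^-(A)\ge\phi^+(Q)$ and $E\in\Cc_W$, then $A,Q\in\Cc_W$.
\item[(iii)] If all skyscraper sheaves lie in one heart $\Pc(\phi,\phi+1]$, then they are stable.
\end{itemize}
\end{lem}

\begin{proof}
(i) By the Koszul complex, $E(H)$ is an iterated extension of objects $E(-jH)[j]$ with $j\ge0$. Their phases are at least $\phi^-(E)$. The second inequality follows by adjunction.

(ii) Let $s\in W$. The map $s\colon A\to A(H)$ factors through $Q(H)[-1]$, and $s\colon Q\to Q(H)$ factors through $A[1]$. Both vanish because $\Hom(A[1],Q(H))=0$.

(iii) All sheaves of finite length lie in the heart, so an object of the heart with finite support is a sheaf. If $\OO_x$ were not stable, it would be an extension in the heart of nonzero objects $A,Q$ as in (ii). Taking for $W$ the sections vanishing at $x$, we see that $A$ and $Q$ are sheaves. This is impossible.
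\end{proof}

\begin{prop}\label{prop:unique}
Let $\sigma,\tau$ be admissible, with $\Im Z_\sigma=\Im Z_\tau$. Suppose that neither has a semistable object of phase $0$, and that all skyscraper sheaves lie in both $\Pc_\sigma(0,1)$ and $\Pc_\tau(0,1)$. Then $\Pc_\sigma(>0)=\Pc_\tau(>0)$.
\end{prop}

\begin{proof}
We show that $\Cc_W\cap\Pc_\sigma(>0)=\Cc_W\cap\Pc_\tau(>0)$ by induction on the codimension of $W$. The case $W=0$ is the proposition. In codimension at most one, the objects have finite support, and on such objects both t-structures agree with the standard one.

Otherwise, choose a two-dimensional space $U$ of sections with $U\cap W=0$. Let $E\in\Cc_W\cap\Pc_\sigma(>0)$ and $0\ne s\in U$. The object
\[
E_s=E\otimes[\OO(-H)\xrightarrow{s}\OO]
\]
lies in $\Cc_{W+\langle s\rangle}$, and it lies in $\Pc_\sigma(>0)$ by admissibility. By induction $E_s\in\Pc_\tau(>0)$. So for $T\in\Pc_\tau(\le-1)$, the map
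\[
\Hom(E,T)\xrightarrow{\ s\ }\Hom(E(-H),T)
\]
is bijective for every nonzero $s\in U$. Its determinant is a form on $U$ of degree $\dim\Hom(E,T)$ with no nontrivial zero. Hence $\Hom(E,T)=0$. By symmetry we obtain
\begin{equation}\label{eq:dist1}
\Cc_W\cap\Pc_\sigma(>0)\subseteq\Pc_\tau(>-1),\qquad \Cc_W\cap\Pc_\tau(>0)\subseteq\Pc_\sigma(>-1).
\end{equation}

For $E$ as above, we therefore have a triangle $A\to E\to Q$ with $A\in\Pc_\tau(>0)$ and $Q\in\Pc_\tau(-1,0)$. Both lie in $\Cc_W$ by Lemma \ref{lem:adm}(ii). By \eqref{eq:dist1}, $A[1]$ lies in $\Pc_\sigma(>0)$, and hence so does $Q$. The truncation of $Q$ with $\sigma$-phases greater than $1$ lies in $\Cc_W$, and thus in $\Pc_\tau(>0)$ by \eqref{eq:dist1}. Its map to $Q$ is then zero, so it vanishes. Hence $Q\in\Pc_\sigma(0,1]$ and $\Im Z_\sigma(Q)\ge0$. Since $Q\in\Pc_\tau(-1,0)$, this forces $Q=0$. The reverse inclusion is symmetric.
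\end{proof}

Now let $\iota\colon X\hookrightarrow\PP^M$ be a smooth complex variety of dimension $n$, with hyperplane class $H$ and normal bundle $\mathcal N$. After division by $\deg f$, the central charge of $\widetilde\sigma_t$ is
\[
\widetilde Z_t(E)=-\int_Xe^{-itH}\td(\mathcal N)^{-1}\ch(E).
\]

\begin{prop}\label{prop:exist}
Let $\mathcal K\subset\NS(X)_\RR$ be compact and let $\epsilon>0$. For all sufficiently large $t$ and all $B\in\mathcal K$, there is a numerical stability condition $\sigma$ with central charge $Z_{tH,B}$ and $d(\sigma,\widetilde\sigma_t)\le\epsilon$.
\end{prop}

\begin{proof}
Let $E$ be $\widetilde\sigma_t$-semistable. All estimates below are uniform in $E$. For fixed $j$, Lemma \ref{lem:P}(ii) gives $m(E(jH))\le2|\widetilde Z_t(E)|$ when $t$ is large. By Lemma \ref{lem:res}(ii), there is a constant $K_n$ depending only on $n$ such that every vector bundle $V$ satisfies
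\begin{equation}\label{eq:massV}
|\widetilde Z_t(E\otimes V)|\le m(E\otimes V)\le K_n\rk V\,|\widetilde Z_t(E)|\qquad\text{for }t\ge t(V).
\end{equation}
Finitely many of the functionals $\widetilde Z_t(-\otimes V)$ span the dual of the numerical Grothendieck group. So $\widetilde\sigma_t$ is numerical for large $t$.

Fix $V$ of rank $r$. Since $\ch(V)/r$ is unipotent,
\[
g(k)=r^{-k}\,\widetilde Z_t(E\otimes V^{\otimes k})/\widetilde Z_t(E)
\]
is a polynomial in $k$ of degree at most $n$. Given $l\ge1$, inequality \eqref{eq:massV} bounds $|g|$ by $K_n$ at $0,l,\dots,nl$ once $t$ is large. Lagrange interpolation then gives $|g(1)-g(0)|\le K_n'/l$. Therefore
\[
\widetilde Z_t(E\otimes V)-r\widetilde Z_t(E)=o(1)\,|\widetilde Z_t(E)|\qquad(t\to\infty).
\]
The class $e^{-B}\td(\mathcal N)-1$ is a linear combination of finitely many fixed classes $\ch(V)-\rk V$, with coefficients that are bounded for $B\in\mathcal K$. So $|Z_{tH,B}(E)-\widetilde Z_t(E)|=o(1)|\widetilde Z_t(E)|$, and (D1) applies.
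\end{proof}

\section{From twisted ampleness to ampleness}\label{sec:ample}

In this section $J=\CC/\mathbb Z[i]$ and $P=J^M$. We identify $\NS(P)_\RR$ with the space of constant real $(1,1)$-forms, that is, with Hermitian $M\times M$ matrices. We normalize so that $H$ corresponds to the identity matrix, and we call the corresponding form $\omega_0$. For a Hermitian matrix $a$, put $\chi_a(z)=\det(a+z)$, and write $\partial=d/dz$.

Let $\mathcal M_d$ be the irreducible variety of $(M+1)$-tuples of sections of $\OO_P(dH)$ without a common zero. Regard $s\in\mathcal M_d$ as a binary form of degree $M$. Its zero scheme
\[
P_s\subset P\times\PP^1
\]
is finite and flat of degree $M$ over $P$. It lies in the linear system $|dH+Mh|$, where $h$ is the class of a point of $\PP^1$. Given $s_j\in\mathcal M_{d_j}$ and real numbers $c_j$ for $1\le j\le r$, we put
\begin{equation}\label{eq:xi}
P'=P_{s_1}\times_P\dots\times_PP_{s_r}\subset P\times(\PP^1)^r,\qquad \xi=\sum_{j=1}^r\frac{c_jM}{d_j}h_j .
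\end{equation}
Pullbacks of classes are omitted from the notation.

\begin{lem}\label{lem:const}
Let $\mathfrak A$ be a finite set of Hermitian matrices. Suppose that for every $a\in\mathfrak A$ the monic polynomial $\prod_{j=1}^r(1+c_j\partial)\chi_a$ is positive on $[0,\infty)$. Then there are $d_1,\dots,d_r$ such that, for general $(s_1,\dots,s_r)$, the class $a+\xi$ is ample on $P'$ for all $a\in\mathfrak A$.
\end{lem}

\begin{proof}
We use induction on $r$. For $r=0$ the hypothesis says that $a$ is positive definite.

Let $r\geq 1$ and $a\in\mathfrak A$. Choose an orthonormal basis $v_1,\dots,v_M$ of row vectors all of whose coordinates, in an orthonormal eigenbasis of $a$, have modulus $M^{-1/2}$. The discrete Fourier transform of the eigenbasis is such a basis. Put $a_i=a+c_rMv_i^*v_i$. If $\lambda_k$ are the eigenvalues of $a$, then
\[
\chi_{a_i}(z)=\chi_a(z)\Bigl(1+c_r\sum_k\frac1{\lambda_k+z}\Bigr)=(1+c_r\partial)\chi_a(z).
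\]
So each $a_i$ satisfies the hypothesis for $c_1,\dots,c_{r-1}$. That hypothesis is an open condition, and unitary matrices over $\mathbb Q(i)$ are dense in $U(M)$. After a perturbation we may therefore assume that $Nv_i\in\mathbb Z[i]^M$, with one integer $N$ for all $a$ and $i$. Apply the induction hypothesis to the finite set of all the $a_i$. This gives $d_j$ and $s_j$ for $j<r$. Put $d_r=N^2$.

Fix $a$ again. Let $u_i\colon P\to\PP^1$ be the homomorphism $Nv_i\colon P\to J$ followed by the quotient by $\pm1$. Then $u_i^*h=N^2v_i^*v_i$. We have $\bigotimes_iu_i^*\OO(1)\cong\OO_P(N^2H)$, because both sides are squares of numerically equivalent symmetric line bundles. So the sum of the graphs of the $u_i$ equals $P_{s_r}$ for some $s_r\in\mathcal M_{d_r}$.

For this choice, $P'$ is a union of $M$ copies of $P_{s_1}\times_P\dots\times_PP_{s_{r-1}}$. On the $i$-th copy, $a+\xi$ restricts to the ample class $a_i+\sum_{j<r}c_jMh_j/d_j$. Thus $a+\xi$ is ample. Since ampleness is open in families, each $a$ determines a nonempty open subset of the irreducible variety $\prod_j\mathcal M_{d_j}$ on which $a+\xi$ is ample. We intersect these subsets.
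\end{proof}

\begin{lem}\label{lem:sine}
Let $0<\theta<\pi$ and $t>0$. For every sufficiently small $\epsilon>0$ there are nonzero real numbers $c_1,\dots,c_r$ with
\begin{equation}\label{eq:sine}
\sin(\theta-tx)\equiv\sin(\theta-\epsilon x)\prod_{j=1}^r(1+c_jx)\pmod{x^{M+1}}.
\end{equation}
\end{lem}

\begin{proof}
Consider the group of real power series modulo $x^{M+1}$ with constant term $1$. Let $\mathcal S$ be the subsemigroup generated by the elements $1+cx$. We have
\[
\frac{\sin(\theta-tx)}{\sin\theta}=\lim_{l\to\infty}\prod_{|j|\le l}\Bigl(1-\frac{tx}{\theta+j\pi}\Bigr).
\]
The product of any $M$ of these factors has $M$ simple real roots, so it is an interior point of $\mathcal S$. The product of the remaining factors lies in the closure of $\mathcal S$. Hence the left side is an interior point of $\mathcal S$. It is the limit of $\sin(\theta-tx)/\sin(\theta-\epsilon x)$ as $\epsilon\to0$.
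\end{proof}

\begin{prop}\label{prop:ample}
Let $Y\subseteq P$ be a smooth subvariety, $t>0$ and $0<\theta<\pi$. Suppose that $\alpha\in\NS(Y)_\RR$ contains a smooth form whose angle with respect to $t\omega_0|_Y$ is everywhere less than $\theta$. Then there are $\kappa,\epsilon>0$, nonzero real numbers $c_j$ and elements $s_j\in\mathcal M_{d_j}$ such that
\begin{itemize}
\item[(a)] $M\arccot(\kappa/\epsilon)<\theta$, and \eqref{eq:sine} holds;
\item[(b)] $\alpha-\kappa H+\xi$ is ample on $Y'=Y\times_PP'$.
\end{itemize}
\end{prop}

\begin{proof}
Denote the form by $\alpha$ as well. Choose $\kappa>0$ such that $\alpha-2\kappa\omega_0$ still has angle less than $\theta$. At a point $y\in Y$, extend this form from $T_yY$ to $\CC^M$ by a large multiple of $\omega_0$ on the orthogonal complement. The extension still has angle less than $\theta$. By compactness, we obtain a finite open cover $\{U_\nu\}$ of $Y$ and Hermitian matrices $a_\nu$ with
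\[
\Theta_{t\omega_0}(a_\nu)<\theta,\qquad \alpha-\kappa\omega_0\ge a_\nu\quad\text{on }TY|_{U_\nu}.
\]
For real $z\ge0$ we have
\[
\sin(\theta-t\partial)\chi_{a_\nu}(z)=\Im\bigl(e^{i\theta}\chi_{a_\nu}(z-it)\bigr)
=|\chi_{a_\nu}(z-it)|\sin\bigl(\theta-\Theta_{t\omega_0}(a_\nu+z)\bigr)>0 .
\]
Choose $\epsilon$ so small that Lemma \ref{lem:sine} applies, that $M\arccot(\kappa/\epsilon)<\theta$, and that the polynomials
\[
\frac{\sin(\theta-t\partial)}{\sin(\theta-\epsilon\partial)}\chi_{a_\nu}=\prod_j(1+c_j\partial)\chi_{a_\nu}
\]
are still positive on $[0,\infty)$. Lemma \ref{lem:const} gives a cover $\mu\colon P'\to P$ on which all the classes $a_\nu+\xi$ are ample. By Bertini's theorem we may take $P'$ smooth.

Fix a form $\xi_0$ in the class $\xi$ and a K\"ahler form $\omega'\ge\mu^*\omega_0$ on $P'$. There are smooth functions $\varphi_\nu$ on $P'$ and a number $\delta>0$ with
\[
\mu^*a_\nu+\xi_0+dd^c\varphi_\nu\ge\delta\omega'.
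\]
Let $\rho_\nu$ be a partition of unity subordinate to $\{U_\nu\}$. For an integer $N\geq 1$, consider on $Y\times P'$ the closed form
\[
\Omega=\alpha-\kappa\omega_0+N^{-2}\Bigl(\xi_0+dd^c\sum_\nu\rho_\nu\varphi_\nu\Bigr)
\]
and the subscheme $Y'_N=\{(y,y'):Ny=\mu(y')\}$.

A tangent vector $(w,w')$ to $Y'_N$ satisfies $Nw=d\mu(w')$. Hence $|w|\le|w'|/N$ and $a_\nu(w)=N^{-2}(\mu^*a_\nu)(w')$, where we view $(1,1)$-forms as Hermitian forms. The terms of $\Omega$ in which a derivative falls on $\rho_\nu$ involve $w$. So there is a constant $K$, independent of $N$, with
\[
\Omega(w,w')\ge N^{-2}\bigl(\delta|w'|^2-K|w||w'|-K|w|^2\bigr).
\]
For large $N$, the form $\Omega$ is therefore positive on all Zariski tangent spaces of $Y'_N$. By the Nakai-Moishezon criterion, $\alpha-\kappa H+N^{-2}\xi$ is ample on $Y'_N$.

Finally, replace each $s_j$ by its pullback under multiplication by $N$, which lies in $\mathcal M_{N^2d_j}$. The new $Y'$ is $Y'_N$ and the new $\xi$ is $N^{-2}\xi$. This proves (b).
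\end{proof}

\section{A criterion for bounding phases at large scale}\label{sec:criterion}

In this section $P=J^M$ is as in \S\ref{ss:P}, over a field whose characteristic does not divide $2M$. The letter $q$ runs through an infinite set of positive integers. All statements are meant for $q\gg0$, and all constants are independent of $q$. For $\Gamma\in\CC[x]/(x^{M+1})$, put
\[
\Gamma_q(E)=\int_P\Gamma(qH)\ch(E).
\]
We use the lattice defined by the numbers $H^j\ch_{M-j}$.

\begin{defn}
A \emph{scaled family with charge $\Gamma$} is a sequence of stability conditions $\tau_q$ on $P$ with central charges $\Gamma_q$ such that
\begin{itemize}
\item[(a)] there is $K$ with $\|E\|_q\le K|\Gamma_q(E)|$ for all $\tau_q$-semistable $E$;
\item[(b)] $d(\tau_q,\tau_q\otimes H)\to0$;
\item[(c)] the skyscraper sheaves are stable, with phase in $(0,1)$.
\end{itemize}
A sequence of nonzero objects $E_q$ is \emph{positive} for the family if $\liminf\phi^-_{\tau_q}(E_q)>0$.
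\end{defn}

For example, let $t>0$ and $0<\theta<\pi$, and lower all phases of $\sigma_{tq}$ by $1-\theta/\pi$. By Lemma \ref{lem:P}(ii), this gives a scaled family $\tau^{t,\theta}$ with charge $e^{i(\theta-tx)}$.

Condition (a) implies that $|\Gamma_q(E(-H))-\Gamma_q(E)|=O(1/q)|\Gamma_q(E)|$ for semistable $E$. By (D1), under condition (a) we have
\begin{equation}\label{eq:gap}
d(\tau_q,\tau_q\otimes H)\le\tfrac12\ \Longrightarrow\ d(\tau_q,\tau_q\otimes H)=O(1/q).
\end{equation}

\begin{lem}\label{lem:perturb}
Let $\tau$ be a scaled family with charge $\Gamma$, and let $\eta>0$. Every $\Gamma'$ sufficiently close to $\Gamma$ is the charge of a scaled family $\tau'$ with $d(\tau_q,\tau'_q)\le\eta$.
\end{lem}

\begin{proof}
We may assume that $\eta$ is small. Then (D1) gives $\tau'$ and (a), the implication \eqref{eq:gap} gives (b), and Lemma \ref{lem:adm}(iii) gives (c).
\end{proof}

Write $\Gamma=R+iI$ with real polynomials $R$ and $I$.

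\begin{lem}\label{lem:real}
Let $\tau$ be a scaled family with charge $\Gamma$. For every $S>0$ there is a scaled family $\tau^S$ with charge $\Gamma^S=\Gamma+SxI$ such that $\tau_q^S$ and $\tau_q$ have the same heart $\Pc(0,1]$.
\end{lem}

\begin{proof}
Let $E$ be $\tau_q$-semistable of phase $\phi$. By (b) and Lemma \ref{lem:adm}(i), $E(H)$ lies in $\Pc[\phi,\phi+1)$. Hence $\Im\bigl(\overline{\Gamma_q(E)}\,\Gamma_q(E(H))\bigr)\ge0$. Since $\Gamma_q(E(H))=(e^{x/q}\Gamma)_q(E)$, this gives
\[
\Delta(E):=R_q(E)\,(xI)_q(E)-I_q(E)\,(xR)_q(E)\ge-O(1/q)\|E\|_q^2 .
\]
With $K$ as in (a), the quadratic form
\[
\mathcal Q=2K^2\bigl(S\Delta+|\Gamma_q|^2\bigr)-\|\cdot\|_q^2
\]
is therefore nonnegative on $\tau_q$-semistable objects.

For $0<s\le S$, on the kernel of $\Gamma^s_q$ we have $I_q=0$ and $(xI)_q=-R_q/s$. So $S\Delta+|\Gamma_q|^2=(1-S/s)R_q^2\le0$ there. On the kernel of $\Gamma_q$ this expression vanishes. Thus $\mathcal Q$ is negative definite on $\ker\Gamma_q^s$ for all $s\in[0,S]$, and (D2) gives a path $\tau^s_q$.

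In the coordinates $q^jH^j\ch_{M-j}$, neither $\mathcal Q$ nor $\Gamma^s_q$ depends on $q$. By compactness, (a) holds along the path with a uniform constant. Then (b) follows from \eqref{eq:gap} and the continuity of $d(\tau^s_q,\tau^s_q\otimes H)$ in $s$.

To see that the heart is constant, take two members $\sigma,\sigma'$ of the path at distance less than $1/2$, and let $E\in\Pc_\sigma(>0)$. There is a triangle $A\to E\to Q$ with $A\in\Pc_{\sigma'}(>0)$ and $Q\in\Pc_{\sigma'}(-\frac12,0]$, so that $I_q(Q)\le0$. As $E$ and $A[1]$ lie in $\Pc_\sigma(>0)$, we also have $Q\in\Pc_\sigma(0,\frac12)$. This forces $Q=0$. By symmetry the two hearts agree. Finally, (c) follows from Lemma \ref{lem:adm}(iii) and $\Gamma^S(0)=\Gamma(0)$.
\end{proof}

Let $s\in\mathcal M_d$, let $\mu\colon P_s\to P$ be the projection, and let $c\ne0$ be real. Define vector bundles of rank $M$ on $P$ by
\[
G_q(s,c)=\mu_*\OO(eh),\qquad e=\lfloor qcM/d\rfloor .
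\]

\begin{lem}\label{lem:step}
Let $\tau$ be a scaled family with charge $R+iI$, and suppose that $E_q\otimes G_q(s,c)$ is positive for $\tau$. Then $E_q$ is positive for a scaled family whose charge has imaginary part as close as we wish to $(1+cx)I$.
\end{lem}

\begin{proof}
Write $G=G_q(s,c)$, and let $\Pc$ be the slicing of $\tau_q$. The equation of $P_s$ gives a triangle
\[
R\Gamma(\PP^1,\OO(e-M))\otimes\OO(-dH)\to R\Gamma(\PP^1,\OO(e))\otimes\OO\to G .
\]
So $\ch(G)=M+(e+1-M)(1-\exp(-dH))$, and every object $Q$ satisfies
\begin{equation}\label{eq:chG}
I_q(Q\otimes G)=M\,\bigl((1+cx)I\bigr)_q(Q)+O(1/q)\|Q\|_q .
\end{equation}
If $c>0$, then $G$ is an extension of copies of $\OO$ and $\OO(-dH)[1]$, and we put $b=-1$. If $c<0$, it is an extension of copies of $\OO[-1]$ and $\OO(-dH)$, and we put $b=0$. In both cases, condition (b) and Lemma \ref{lem:adm}(i) give
\begin{equation}\label{eq:ampl}
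\Pc(\phi)\otimes G\subseteq\Pc[\phi-b-1,\phi-b],\qquad \Pc(\phi)\otimes G^\vee\subseteq\Pc[\phi+b,\phi+b+1].
\end{equation}
Choose $0<\delta<1/2$ with $E_q\otimes G\in\Pc(\ge\delta)$. Since $M$ is invertible in the field, $E_q$ is a direct summand of $E_q\otimes G\otimes G^\vee$. Hence $E_q\in\Pc(\ge b+\delta)$.

\smallskip\noindent\textbf{Step 1.} We define the new family. Take $0<\eta<|c|/2$, put $c'=c+\eta$, and take $S\ge4c^2\cot(\pi\delta)/\eta$. Let $\tau^S$ be as in Lemma \ref{lem:real}. Multiply its charge by $1+ic'/S$, and raise all its phases by $\beta=\frac1\pi\arctan(c'/S)$. For $S$ large, the result is a scaled family $\tau'$. The imaginary part of its charge is
\[
I'=I+c'\,(xI+R/S).
\]
This is as close as we wish to $(1+cx)I$ if $\eta$ is small and $S$ is large. We fix $\eta$ and $S$, and show that $E_q$ is positive for $\tau'$.

\smallskip\noindent\textbf{Step 2.} Let $A\to E_q\to Q$ be the triangle in which $Q$ is the last HN factor for $\tau^S_q$, and let $\psi$ be its phase. We need a positive lower bound for $\psi+\beta$. Since $\tau_q$ and $\tau_q^S$ have the same heart, we have $\psi>b$ and $A\in\Pc(>b)$. Note that $|\beta|<1/2$ and that $\beta$ has the sign of $c$. If $\psi>b+1$, then $\psi+\beta>b+1+\beta>0$, as required.

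So assume that $\psi\le b+1$. Then $\psi+\beta\in(-1,1)$. Since $Q$ is an extension of $E_q$ and $A[1]$, it lies in $\Pc[b+\delta,b+1]$. It follows that
\begin{equation}\label{eq:sector}
cI_q(Q)\le0,\qquad cR_q(Q)\ge-|c|\cot(\pi\delta)\,|I_q(Q)| .
\end{equation}
By \eqref{eq:ampl}, $A\otimes G[1]\in\Pc(>0)$ and $Q\otimes G\in\Pc(\le1)$. As $E_q\otimes G\in\Pc(>0)$, we get $Q\otimes G\in\Pc(0,1]$. In particular $I_q(Q\otimes G)\ge0$.

\smallskip\noindent\textbf{Step 3.} Put $y=\bigl(I+c(xI+R/S)\bigr)_q(Q)$. By Step 2, \eqref{eq:chG} and the choice of $S$,
\[
y\ge-\frac{\eta}{4|c|}|I_q(Q)|-O(1/q)\|Q\|_q .
\]
Using $\frac12<c'/c<\frac32$ and the first inequality in \eqref{eq:sector}, we find
\[
I'_q(Q)=\frac{c'}c\,y+\frac\eta{|c|}|I_q(Q)|\ \ge\ \frac12|y|+\frac\eta{4|c|}|I_q(Q)|-O(1/q)\|Q\|_q .
\]
Condition (a) for $\tau^S$ bounds $\|Q\|_q$ by a constant multiple of $|y|+|I_q(Q)|$. So $I'_q(Q)\ge\delta'\|Q\|_q$ for a constant $\delta'>0$. Hence $\sin\pi(\psi+\beta)$ has a positive lower bound. As $\psi+\beta\in(-1,1)$, so does $\psi+\beta$.
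\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that \eqref{eq:sine} holds, and let $s_j\in\mathcal M_{d_j}$. If
\[
\liminf_{q}\ \phi^-_{\epsilon q}\Bigl(E_q\otimes\bigotimes_{j=1}^rG_q(s_j,c_j)\Bigr)>1-\frac\theta\pi,
\]
then $\liminf_q\phi^-_{tq}(E_q)\ge1-\theta/\pi$.
\end{prop}

\begin{proof}
The hypothesis says that the tensor product is positive for $\tau^{\epsilon,\theta}$. Apply Lemma \ref{lem:step} $r$ times. By \eqref{eq:sine}, we find that $E_q$ is positive for a scaled family $\tau$ whose imaginary part $I$ is as close as we wish to $\sin(\theta-tx)$. By Lemma \ref{lem:perturb}, we may assume in addition that the coefficients of $I$ are linearly independent over $\mathbb Q$.

Let $\eta>0$. If $I$ is close enough to $\sin(\theta-tx)$, then Lemma \ref{lem:perturb} gives a scaled family $\tau'$ with charge $\cos(\theta-tx)+iI$ and $d(\tau'_q,\tau^{t,\theta}_q)\le\eta$. The functional $I_q$ does not vanish on any nonzero lattice vector, so neither $\tau_q$ nor $\tau_q'$ has a semistable object of phase $0$. By Proposition \ref{prop:unique}, they have the same heart. Thus $E_q\in\Pc_{\tau'_q}(>0)$, and $\phi^-_{tq}(E_q)>1-\theta/\pi-\eta$.
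\end{proof}

\section{Answer to the question for large $\omega$}\label{sec:large}

We now prove Theorem \ref{thm:main}. Embed $X$ in $\PP^M$ by $H$, and let $f\colon P\to\PP^M$ be as in \S\ref{ss:P}, with $J=\CC/\mathbb Z[i]$. After a general projective transformation, $Y=f^{-1}(X)$ is smooth by Kleiman's transversality theorem. It is connected by the Fulton-Hansen theorem. Let $\jmath\colon Y\hookrightarrow P$ be the inclusion, and write $E_Y$ for the pullback of $E\in D^b(X)$. Since $f$ is flat, $\jmath_*E_Y=f^*\iota_*E$.

\subsection{The threshold}
Fix a compact set $\mathcal K\subset\NS(X)_\RR$ whose translates by classes of line bundles cover $\NS(X)_\RR$. Fix $\rho\ge1$ such that $\OO_Y$ is $\rho$-regular. Fix an integer $a\geq 1$ such that the classes
\begin{equation}\label{eq:a}
(a-n)H-B\qquad\text{and}\qquad(a-n)H+B-K_Y
\end{equation}
are ample on $Y$ for all $B\in\mathcal K$.

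By Lemma \ref{lem:P}(ii) and Proposition \ref{prop:exist}, we can choose $t_0$ with the following property. For $t>t_0$ and $B\in\mathcal K$, there is a numerical stability condition $\sigma_{tH,B}$ with central charge $Z_{tH,B}$ such that
\begin{equation}\label{eq:t0}
d(\sigma_{tH,B},\widetilde\sigma_t)\le\tfrac1{16},\qquad d(\widetilde\sigma_t,\widetilde\sigma_t\otimes lH)\le\tfrac1{16}\quad\text{for }|l|\le a+n\rho .
\end{equation}
No line bundle $L$ enters this choice.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By \eqref{eq:t0}, $\sigma_{tH,B}$ is admissible and the skyscraper sheaves lie in $\Pc(\frac12,\frac32]$. By Lemma \ref{lem:adm}(iii) they are stable, and their phase is $1$. For $B\notin\mathcal K$ we obtain $\sigma_{tH,B}$ by tensoring with a line bundle.

Given two stability conditions as in (i), choose $\phi\in(0,1)$ that is not the phase of a semistable object for either. This is possible because only countably many phases occur. After rotating both by $\phi$, Proposition \ref{prop:unique} shows that they have the same heart. Hence they are equal.
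\end{proof}

The conditions that characterize $\sigma_{tH,B}$ persist under small deformations. By uniqueness, $\sigma_{tH,B}$ depends continuously on $(t,B)$ and is compatible with tensoring by line bundles.

\subsection{Stability of twisted ample line bundles}
Let $L$ be twisted ample with respect to $(tH,B)$, where $t>t_0$. Write $\sigma=\sigma_{tH,B}$, $\alpha=c_1(L)-B$, and $Z_X(L)\in\RR_{>0}e^{i(\pi-\theta_0)}$ with $0<\theta_0<\pi$. Twisting $L$ and $B$ by the same line bundle, we may assume that $B\in\mathcal K$.

\begin{prop}\label{prop:lower}
We have $\phi^-_\sigma(L)\ge1-\theta_0/\pi$.
\end{prop}

\begin{proof}
Suppose not. Let $A\to L\to Q$ be the triangle in which $Q$ is the last HN factor, of phase $\psi<1-\theta_0/\pi$. Choose $\theta\in(\theta_0,\pi)$ with $\psi<1-\theta/\pi$.

\smallskip\noindent\textbf{Step 1: reduction modulo $p$.}
By Lemma \ref{lem:open}, $L_Y$ is twisted ample. By Theorem \ref{thm:CLT}, the pullback of $\alpha$ to $Y$ contains a form of constant angle $\theta_0<\theta$ with respect to $t\omega_0|_Y$. Proposition \ref{prop:ample} gives $\kappa,\epsilon,c_j,s_j$ and $Y'$.

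Write $B=\sum b_iD_i$ with divisors $D_i$ on $X$. Spread out the varieties, the morphisms between them, the $s_j$, the $D_i$ and the triangle over a finitely generated subring of $\CC$. Then specialize to a general closed point. Its residue field $\mathbb F$ is finite, of characteristic not dividing $2M$. We keep the same notation for the reductions over $\overline{\mathbb F}$. We can arrange the following:
\begin{itemize}
\item $Y$ is smooth, $\OO_Y$ is $\rho$-regular, and $s_j\in\mathcal M_{d_j}$;
\item the classes \eqref{eq:a} are ample on $Y$, and $\alpha-\kappa H+\xi$ is ample on $Y'$;
\item for $E\in\{A,Q\}$ and $|l|\le a+n\rho$, the phases $\phi^\pm_t(\jmath_*E_Y(lH))$ are the same as over $\CC$.
\end{itemize}
The second item holds because an ample real class is a positive combination of ample line bundles. The third holds by Theorem \ref{thm:Li}(iv).

Let $q$ run through the powers of $|\mathbb F|$. Let $F$ denote the $\overline{\mathbb F}$-linear $q$-th power Frobenius endomorphism of $Y$, and also that of $P$. Put
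\[
N_q=\OO_Y\Bigl(-\sum\lfloor qb_i\rfloor D_i\Bigr),\qquad \Phi_q(E)=\jmath_*(F^*E_Y\otimes N_q).
\]
On objects defined over $\mathbb F$, the functor $F^*$ multiplies $\ch_k$ by $q^k$. In the Grothendieck-Riemann-Roch formula for $\jmath$, the Todd class contributes only lower powers of $q$. Hence
\begin{equation}\label{eq:limit}
\lim_{q\to\infty}q^{-n}Z_{tqH,0}(\Phi_qQ)=(\deg f)\,Z_{tH,B}(Q)\in\RR_{>0}e^{i\pi\psi}.
\end{equation}

\smallskip\noindent\textbf{Step 2: $\Phi_q$ moves phases by at most $1/8$.}
The bundle $V_q=F_*N_q$ has dual $F_*\bigl(N_q^{-1}((1-q)K_Y)\bigr)$. By the projection formula, the cohomology of $V_q(lH)$ and of $V_q^\vee(lH)$ is that of line bundles with classes
\[
q(lH-B)+O(1)\qquad\text{and}\qquad q(lH+B-K_Y)+O(1).
\]
By \eqref{eq:a} and Fujita vanishing, $V_q$ and $V_q^\vee$ are $a$-regular for $q\gg0$. Apply Lemma \ref{lem:res}(i) to both, and dualize the second complex. We see that $V_q$ is a direct summand of an iterated extension of the objects $\OO(-(a+i\rho)H)[i]$, $0\le i\le n$. It is also a direct summand of an iterated extension of the objects $\OO((a+i\rho)H)[-i]$, $0\le i\le n$.

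The map $F$ is an isogeny of $P$ with $F^*H_i\equiv qH_i$. So Lemma \ref{lem:P}(i) gives
\[
\phi^\pm_{tq}(\Phi_qE)=\phi_t^\pm(F_*\Phi_qE)=\phi_t^\pm\bigl(\jmath_*(E_Y\otimes V_q)\bigr).
\]
Combining this with Step 1 and \eqref{eq:t0}, we obtain
\begin{equation}\label{eq:AQ}
\Phi_qA\in\Pc_{\sigma_{tq}}(\ge\psi-\tfrac18),\qquad \Phi_qQ\in\Pc_{\sigma_{tq}}(\le\psi+\tfrac18).
\end{equation}

\smallskip\noindent\textbf{Step 3: the phases of $\Phi_qL$.}
The sheaf
\[
\mathcal F_q=\Phi_qL\otimes\bigotimes_jG_q(s_j,c_j)
\]
is the pushforward, along the finite map $Y'\to P$, of a line bundle with class $q(\alpha+\xi)+O(1)$. Since $\alpha+\xi-\kappa H$ is ample, Fujita vanishing shows that $\mathcal F_q$ is $(-\lceil\kappa q\rceil)$-regular for $q\gg0$. By Lemma \ref{lem:res}(i) on $P$ and Lemma \ref{lem:P}(iii),
\[
\liminf_q\phi^-_{\epsilon q}(\mathcal F_q)\ge1-\frac M\pi\arccot(\kappa/\epsilon)>1-\frac\theta\pi .
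\]
Proposition \ref{prop:criterion} now gives $\liminf_q\phi^-_{tq}(\Phi_qL)\ge1-\theta/\pi>\psi$.

\smallskip\noindent\textbf{Step 4: conclusion.}
By Step 3, there is $0<\delta<1/8$ with $\phi^-_{tq}(\Phi_qL)\ge\psi+\delta$ for $q\gg0$. The object $\Phi_qQ$ is an extension of $\Phi_qL$ and $\Phi_qA[1]$. By \eqref{eq:AQ}, all its HN phases lie in $[\psi+\delta,\psi+\frac18]$. So its central charge lies in a closed sector that does not contain the ray $\RR_{>0}e^{i\pi\psi}$. This contradicts \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
If $T\in\Pc_\sigma(>1)$, then $\Hom(T,\OO_x[k])=0$ for all $x$ and all $k\le0$. So the cohomology sheaves of $T$ lie in negative degrees, and $\Hom(T,L)=0$. Thus $\phi^+_\sigma(L)\le1$. By Proposition \ref{prop:lower}, the HN phases of $L$ lie in $[1-\theta_0/\pi,1]$. This interval has length less than $1$, and $Z_X(L)$ has argument $\pi-\theta_0$. Hence $L$ is semistable, of phase $\phi_0=1-\theta_0/\pi$.

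Suppose that $L$ is not stable, and let $A$ be a proper nonzero subobject of $L$ in $\Pc_\sigma(\phi_0)$. For small $w\in\CC$, let $\sigma_w=(Z_w,\Pc_w)$ be the stability condition obtained by replacing $B+itH$ with $B+itH+wH$. By Lemma \ref{lem:open} and what we have just proved, $L$ is $\sigma_w$-semistable. By continuity, $A$ is still a subobject of $L$ in the heart $\Pc_w(\phi_0-\frac12,\phi_0+\frac12]$.

The holomorphic function $Z_w(A)/Z_w(L)$ therefore has nonpositive imaginary part near $w=0$. At $w=0$ it takes a real value $\lambda\in(0,1)$. By the open mapping theorem it is constant. Comparing the coefficients of $w^n$ in $Z_w(A)=\lambda Z_w(L)$ gives $\rk A=\lambda$, which is not an integer. So $L$ is stable.
\end{proof}

\section{Answer to the question for small $\omega$}\label{sec:small}

We prove Theorem \ref{thm:small}. Let $X$ be the blowup of $\PP^3$ at a point, with hyperplane class $h$ and exceptional divisor $D$. This is also the threefold of Schmidt's counterexample to the generalized Bogomolov-Gieseker inequality \cite{Sch}. It is a $\PP^1$-bundle over $\PP^2$, and the line bundles
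\[
T_{ab}=\OO(a(h-D)+bh),\qquad 0\le a\le2,\quad 0\le b\le1,
\]
form a full strong exceptional collection. Let $\mathcal A\subset D^b(X)$ be the heart of modules over their endomorphism algebra. An object $E\in\mathcal A$ has dimension vector $d_{ab}(E)=\chi(T_{ab},E)$.

\subsection{The central charge}
Write $B+i\omega=(u+v-2)h-(u-1)D$ with $u,v\in\CC$, and put
\[
m_0=\tfrac12(u-\tfrac32)^2+\tfrac1{24},\qquad m_2=\tfrac12(u-\tfrac12)^2+\tfrac1{24},\qquad m_1=1-m_0-m_2 .
\]
Define $w_{ab}$ by the equations $w_{a0}+w_{a1}=m_a$ and
\[
w_{01}+w_{11}+w_{21}=v,\qquad w_{11}+2w_{21}=uv+\tbinom v2,\qquad w_{21}=m_2v+u\tbinom v2+\tbinom v3 .
\]
We claim that
\begin{equation}\label{eq:weights}
Z_{\omega,B}(E)=-\sum_{a,b}w_{ab}\,d_{ab}(E).
\end{equation}
The three equations say that $\sum w_{ab}\,g(a+b)=\sum m_a\,g(a+v)$ for every cubic polynomial $g$. The weights $m_a$ have mean $u$ and variance $1/3$, so $\sum_am_a\binom{y-a+2}3-\frac16(y+1-u)^3$ does not depend on $y$. For $E=\OO(kh-lD)$ we have $d_{ab}(E)=\binom{k-a-b+3}3-\binom{l-a+2}3$. Hence
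\[
\sum w_{ab}\,d_{ab}(E)=\tfrac16\bigl((k+2-u-v)^3-(l+1-u)^3\bigr)=-Z_{\omega,B}(E).
\]
Line bundles generate the Grothendieck group, so \eqref{eq:weights} follows.

\subsection{The stability condition}
We take $\omega=\epsilon(10h-D)$, so that $\Im u=\epsilon$ and $\Im v=9\epsilon$. From now on $u,v$ denote the real parts, and a dot denotes $\partial_u+9\partial_v$. The $w_{a1}$ vanish when $v=0$. At $(u,v)=(\frac32,0)$ we have
\[
(m_a)=\tfrac1{24}(1,10,13),\quad (\dot m_a)=(0,-1,1),\quad (\partial_vw_{a1})=(\tfrac18,\tfrac34,\tfrac18),\quad (\dot w_{a0})=(-\tfrac98,-\tfrac{31}4,-\tfrac18).
\]
Choose a rational point $(u,v)$ very close to $(\frac32,0)$, with $u<\frac32$ and $v>0$. At this point,
\[
w_{ab}>0,\qquad \dot w_{a0}<0,\qquad \dot m_0<0,\qquad \dot m_0+\dot m_1<0 .
\]
For small $\epsilon$, the charges of the six simple objects of $\mathcal A$ have negative real part. So there is a numerical stability condition $\sigma$ with central charge $Z_{\omega,B}$ and $\Pc(\frac12,\frac32]=\mathcal A$. The phase of a nonzero $E\in\mathcal A$ is
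\[
1-\frac\epsilon\pi\,\vartheta(E)+O(\epsilon^2),\qquad \vartheta(E)=-\frac{\sum\dot w_{ab}\,d_{ab}(E)}{\sum w_{ab}\,d_{ab}(E)} .
\]

A skyscraper sheaf lies in $\mathcal A$, has phase $1$, and has all $d_{ab}=1$. Since $h$ and $h-D$ are base point free, the set of indices occurring in a submodule is closed under decreasing $a$ or $b$. It therefore consists of the $(a,0)$ with $a<i$ and the $(a,1)$ with $a<j$, for some $j\le i$. For a proper nonzero submodule,
\[
\sum\dot w_{ab}\,d_{ab}=\sum_{a<j}\dot m_a+\sum_{j\le a<i}\dot w_{a0}<0 .
\]
So all skyscraper sheaves are $\sigma$-stable when $\epsilon$ is small.

\subsection{The line bundle}
Let $L=\OO(303h-21D)$. The remaining inequalities are strict and finite in number, so it suffices to check them at $(u,v)=(\frac32,0)$. There $\alpha=c_1(L)-B=\frac{607}2h-\frac{41}2D$. For a subvariety $V$ of dimension $k$, the argument of $Z_V(L)$ is $\pi-\epsilon\vartheta_V+O(\epsilon^2)$, where
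\[
\vartheta_V=k\,\frac{\alpha^{k-1}\cdot(10h-D)\cdot V}{\alpha^k\cdot V}.
\]
The effective divisors are generated by $D$ and $h-D$. The effective curves are generated by a line $\ell\subset D$ and a fiber $\ell'$ of $X\to\PP^2$. We compute
\[
\vartheta_X=0.0988\ldots,\quad \vartheta_D=\tfrac4{41}=0.0975\ldots,\quad \vartheta_{h-D}=\tfrac{6029}{91692},\quad \vartheta_\ell=\tfrac2{41},\quad \vartheta_{\ell'}=\tfrac9{283}.
\]
The last four numbers are smaller than $\vartheta_X$, and condition \eqref{eq:ta} is linear in the class of $V$. So $L$ is twisted ample for small $\epsilon$.

The bundles $L\otimes T_{ab}^{-1}$ and $L(-D)\otimes T_{ab}^{-1}$ are nef on the toric variety $X$, so they have no higher cohomology. Hence $L$ and $L(-D)$ lie in $\mathcal A$, and $L|_D$ is a quotient of $L$ in $\mathcal A$. We have $d_{ab}(L|_D)=h^0(\OO_{\PP^2}(21-a))$, which equals $253,231,210$ for $a=0,1,2$.

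Every map $T_{a'b'}\to T_{0b}$ with $a'>0$ vanishes on $D$. So the components with $a=0$ form a submodule of $L|_D$. The quotient $Q$ by this submodule satisfies
\[
\vartheta(Q)=\frac{231-210}{(10\cdot231+13\cdot210)/24}=\frac1{10}>\vartheta_X=\vartheta(L).
\]
For small rational $\epsilon$, the object $Q$ is thus a quotient of $L$ of strictly smaller phase. So $L$ is not $\sigma$-semistable, and Theorem \ref{thm:small} is proved. \qed

\end{document}
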